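\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Scr}{\mathscr{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}

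\begin{document}

\title[Higher symmetries and the Nullstellensatz]{Higher symmetries of powers
of the Laplacian\\ via the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher symmetries, Laplacian, rings of differential operators,
primitive ideals.}
\subjclass[2020]{Primary 16S32, 58J70; Secondary 17B35.}

\begin{abstract}
Let $\Box$ be the Laplacian of a quadratic form $F$ of signature $(p,q)$,
with $p+q\ge 3$. Levasseur and Stafford identified both the algebra of
symmetries of $\Box^r$ and the ring of differential operators on the scheme
$F^r=0$ with a primitive factor of $U(\fso(p+1,q+1))$. We give a short proof
of their theorem. The Nullstellensatz shows that the symmetries of bounded
order form a finite dimensional space, and Weyl's theorem on complete
reducibility then shows that the conformal symmetries generate all the
others. The argument needs neither conformal Killing tensors nor prior
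knowledge of the case $r=1$. We also recover the Goldie rank of the algebra,
the fact that it is a maximal order, and the structure of its natural module.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives an elementary proof of the theorem of Levasseur and Stafford
\cite{LS} that links three objects: the symmetries of a power of the
Laplacian, the differential operators on a thickened quadric cone, and the
enveloping algebra of the conformal Lie algebra.

Throughout, $\K$ is $\R$ or $\C$. Let $A=\K[x_1,\dots,x_n]$ and let
$W=A[\partial_1,\dots,\partial_n]$ be the Weyl algebra. Given $\Theta\in W$,
call $P\in W$ a \emph{symmetry} of $\Theta$ if $\Theta P\in W\Theta$. The
symmetries form a ring having $W\Theta$ as an ideal, and the quotient is the
\emph{algebra of symmetries} $\Scr(\Theta)$. Fix $r\ge1$ and $n=p+q\ge3$, let
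$\epsilon_j=1$ for $j\le p$ and $\epsilon_j=-1$ for $j>p$, and put
\[
F=\sum_j\epsilon_jx_j^2,\qquad \Box=\sum_j\epsilon_j\partial_j^2,\qquad
R=A/(F^r),\qquad \g=\fso(p+1,q+1)\otimes_\R\K .
\]
We write $\cD(R)$ for Grothendieck's ring of $\K$-linear differential
operators on $R$. The result to be proved is the following. It contains
Theorems~1.1 and~1.3 of \cite{LS}.

\begin{thm}[Levasseur--Stafford]\label{thmA}
\leavevmode
\begin{enumerate}[\rm (1)]
\item There are algebra isomorphisms
$U(\g)/J_r\cong\cD(R)\cong\Scr(\Box^r)$, where $J_r$ is a primitive ideal of
$U(\g)$.
\item This algebra is finitely generated, prime and noetherian. It has Goldie
rank $r$ and is a maximal order.
\item The natural $\Scr(\Box^r)$-module
$\cA=\K[\partial_1,\dots,\partial_n]/(\Box^r)$ is simple unless $n$ is even
and $r\ge\frac n2$. In that case it has exactly one submodule other than $0$
and $\cA$, and this submodule has finite codimension. The same is true of the
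$\cD(R)$-module $R$.
\end{enumerate}
\end{thm}

The hard part of the theorem is that $\g$ generates $\Scr(\Box^r)$, and the
existing proofs of this are of two kinds. Those of the first kind classify
the symmetries. This was done by Eastwood \cite{Ea} for $r=1$ and by Eastwood
and Leistner \cite{EL} for $r=2$. For general $r$ it was done by Gover and
\v{S}ilhan \cite{GS} using tractor calculus, and by Michel \cite{Mi} using
conformally equivariant quantization. The symmetries are matched with
generalised conformal Killing tensors, which are in turn determined by the
generalised Bernstein--Gelfand--Gelfand resolution. Earlier results, for
equations invariant under translations and dilations, were stated by
Shapovalov and Shirokov \cite{SS}.

Proofs of the second kind start from $\cD(R)$. For $r=1$ the theorem goes
back to Levasseur, Smith and Stafford \cite{LSS} and to Joseph \cite{Jo}.
Slipper \cite{Sl} has recently reproved that case, for $n$ even, from a
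vanishing theorem on the projective quadric; see also Hsu \cite{Hs}.
Levasseur and Stafford deduce the general case from the case $r=1$. They
construct bimodules of $\g$-finite maps between $A/(F)$ and $A/(F^r)$ and
apply the results of \cite{JS} on maximal orders. They also note that
Joseph's surjectivity theorem \cite{Jo} can be used when $R$ is simple and
$n\ne4$.

We use none of these results. Our point is that one does not have to find the
symmetries of a given order: it is enough to know that they form a finite
dimensional space. That is a consequence of the fact that $F$ is coprime to
its translates. The resulting argument takes less than a page and proves a
more general statement.

\begin{thm}[see Section~\ref{sec-const}]\label{thmB}
Let $f\in\K[\xi_1,\dots,\xi_n]$ be a non-constant polynomial such that
\begin{equation}\label{coprime}
f(\xi+\eta)\text{ and }f(\xi)\text{ are coprime in }\C[\xi]
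\quad\text{for every }\eta\in\C^n\smallsetminus\{0\}.
\end{equation}
Let $\fs\subset W$ be a finite dimensional semisimple Lie algebra of
symmetries of $f(\partial)$ of order at most one. If $\fs$ contains
$\partial_1,\dots,\partial_n$, then $\fs$ generates the algebra
$\Scr(f(\partial))$.
\end{thm}

Taking $f=F^r$ gives the isomorphisms of Theorem~\ref{thmA}, as we explain in
Section~\ref{sec-lap}. The remaining assertions are proved in
Sections~\ref{sec-mod} and~\ref{sec-ring}. The real and complex cases are
treated together.

\begin{rem}
Both steps in the proof of Theorem~\ref{thmB} have precedents. The first is
the classical use of the Nullstellensatz to show that a constant coefficient
system whose symbol is injective on $\C^n\smallsetminus\{0\}$ has a finite
dimensional space of solutions; see K.~T.~Smith \cite{Sm} and the discussion
of $\C$-ellipticity in \cite[\S2.2]{HNR}. The second is the splitting
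argument that Levasseur and Stafford apply to $\g$-finite maps in
\cite[Proposition~5.5(iii)]{LS}. Our contribution is to apply the first to
the \emph{total} symbol of a symmetry, after which the second can be applied
directly to $\Scr(\Box^r)$. Section~\ref{sec-mod} is a shortened form of the
proof of \cite[Theorem~4.13]{LS}, and the computation of the Goldie rank
follows Musson \cite{Mus}, as does the one in \cite{LS}. All of these
arguments are given in full below.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetries of constant coefficient operators}\label{sec-const}

In this section we prove Theorem~\ref{thmB}. Fix $f$ as in that theorem, and
write $\Scr=\Scr(f(\partial))$ and $\cA=\K[\xi]/(f)$. Let $\cA_k\subseteq\cA$
be the image of the polynomials of degree at most $k$.

Write each operator with its coefficients on the left and replace
$\partial_j$ by $\xi_j$. This identifies $W/Wf(\partial)$ with the space
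$\cA[x]$ of polynomials in $x$ with coefficients in $\cA$. By the Leibniz
rule, left multiplication by $\partial_j$ becomes the operator
$\xi_j+\partial/\partial x_j$ on $\cA[x]$. By definition, $\Scr$ is the
kernel of left multiplication by $f(\partial)$. Hence
\begin{equation}\label{symbol}
\Scr=\bigl\{s\in\cA[x] : f(\xi+\partial/\partial x)\,s=0\bigr\},
\qquad\text{and}\qquad
[\partial_j,s]=\partial s/\partial x_j\quad\text{for } s\in\Scr .
\end{equation}
The subspace $\Scr_k=\Scr\cap\cA_k[x]$ consists of the classes of the
symmetries of order at most $k$.

\begin{lem}\label{finite}
Each $\Scr_k$ is finite dimensional.
\end{lem}

\begin{proof}
Let $a=\dim\cA_k$. After a choice of bases, multiplication by $f(\xi+\eta)$
from $\cA_k$ to $\cA_{k+\deg f}$ is given by a matrix $M(\eta)$ with $a$
columns and with entries in $\K[\eta_1,\dots,\eta_n]$. By \eqref{symbol},
$\Scr_k$ is the space of column vectors $s\in A^a$ satisfying
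$M(\partial/\partial x)s=0$. If $M'$ is an $a\times a$ submatrix of $M$, then
$M'(\partial/\partial x)s=0$, and multiplying by the adjugate matrix gives
$(\det M')(\partial/\partial x)s=0$.

For $\eta\in\C^n\smallsetminus\{0\}$, condition \eqref{coprime} says that
$f(\xi+\eta)$ is not a zero divisor in $\C[\xi]/(f)$, so $M(\eta)$ has rank
$a$. The minors $\det M'$ therefore have no common zero in
$\C^n\smallsetminus\{0\}$. By the Nullstellensatz, the ideal they generate
contains $\eta_1^e,\dots,\eta_n^e$ for some $e$. Thus every $s\in\Scr_k$ has
degree less than $e$ in each $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $U\subseteq\Scr$ be the unital subalgebra generated by the image of
$\fs$. Commutation with an operator of order at most one does not increase
order, so $\Scr_k$ is an $\fs$-module under the adjoint action. By
Lemma~\ref{finite} and Weyl's theorem, its submodule $U\cap\Scr_k$ has an
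$\fs$-stable complement $C$.

Suppose that $C\ne0$, and choose $0\ne s\in C$ of least degree in $x$. Each
$\partial s/\partial x_j=[\partial_j,s]$ lies in $C$ and so is zero. Then $s$
is a polynomial in $\partial_1,\dots,\partial_n$, whence $s\in U$, a
contradiction. Thus $\Scr_k\subseteq U$ for all $k$.
\end{proof}

\begin{rem}
The proof of Lemma~\ref{finite} applies equally to smooth solutions $s$ on a
connected open subset of $\R^n$, and shows that they are polynomials. So
$\Scr$ does not change if one allows symmetries with smooth coefficients, as
in \cite{Ea,GS,Mi}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Powers of the Laplacian and differential operators}\label{sec-lap}

We now apply Theorem~\ref{thmB} to $\Box^r$ and obtain the isomorphisms of
Theorem~\ref{thmA}. We first recall the conformal symmetries and check that
they are symmetries of $\Box^r$.

Put $y_j=\epsilon_jx_j$, $E=\sum_jx_j\partial_j$ and
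$L_{ij}=y_i\partial_j-y_j\partial_i$. The form $F(x)-vw$ has signature
$(p+1,q+1)$, and its orthogonal Lie algebra $\g$ is spanned by the linear
vector fields $v\partial_j+2y_j\partial_w$, $L_{ij}$,
$w\partial_w-v\partial_v$ and $w\partial_j+2y_j\partial_v$. On the chart
$v=1$ of the projective quadric $F(x)=vw$ these induce $\partial_j$,
$L_{ij}$, $E$ and $F\partial_j-2y_jE$. We identify the simple Lie algebra
$\g$ with the span of the latter vector fields. Since
$\dv[Y,Y']=Y(\dv Y')-Y'(\dv Y)$, the formula $\pi_c(Y)=Y+\frac cn\dv Y$
defines a homomorphism $\pi_c:U(\g)\to W$ for each $c\in\K$. It sends the
vector fields just listed to
\begin{equation}\label{gens}
\partial_j,\qquad L_{ij},\qquad E+c,\qquad K_j(c)=F\partial_j-2y_j(E+c).
\end{equation}
For the rest of the paper, set $d=\frac n2-r$, so that $d+2r=n-d$.

\begin{lem}\label{covariance}
For all $k\ge1$,
\begin{equation}\label{boxK}
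\Box^kK_j(d)=K_j(d+2k)\Box^k+4k(r-k)\,\partial_j\Box^{k-1}.
\end{equation}
Consequently $\Box^r\pi_d(u)=\pi_{n-d}(u)\Box^r$ for all $u\in U(\g)$.
\end{lem}

\begin{proof}
From $[\Box,F]=4E+2n$, $[\Box,y_j]=2\partial_j$ and $[\Box,E]=2\Box$ one gets
\[
\Box K_j(c)=K_j(c+2)\Box+(2n-4c-4)\partial_j .
\]
For $c=d+2i$ the last coefficient is $4(r-2i-1)$, and summing over $0\le i<k$
gives \eqref{boxK}. It suffices to check the second assertion for $u\in\g$.
There it follows from \eqref{boxK} with $k=r$, from
$\Box^r(E+d)=(E+d+2r)\Box^r$, and from the fact that $\Box$ commutes with
$\partial_j$ and $L_{ij}$.
\end{proof}

Thus $\pi_d$ induces a homomorphism $\pi:U(\g)\to\Scr(\Box^r)$, and we define
$J_r=\Ker\pi$. Let $u\mapsto\check u$ be the anti-involution of $U(\g)$ that
equals $-1$ on $\g$.

\begin{lem}\label{stable}
The ideal $J_r$ is stable under $u\mapsto\check u$.
\end{lem}

\begin{proof}
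Let $P\mapsto P^t$ be the formal adjoint, that is, the anti-involution of $W$
with $x_j^t=x_j$ and $\partial_j^t=-\partial_j$. A vector field $Y$ satisfies
$Y^t=-Y-\dv Y$, and so $\pi_{n-d}(u)^t=\pi_d(\check u)$ for all $u$. If
$u\in J_r$, then $\pi_d(u)=T\Box^r$ for some $T\in W$. As $W$ is a domain,
Lemma~\ref{covariance} gives $\pi_{n-d}(u)=\Box^rT$. Hence
$\pi_d(\check u)=T^t\Box^r$, and $\check u\in J_r$.
\end{proof}

To pass to $\cD(R)$ we use, as in \cite{LS}, the standard description
\[
\cD(R)=\{P\in W: PF^r\in F^rW\}\big/F^rW
\]
of the differential operators on a factor of $A$ \cite[15.5.13]{MR}. Let
$\cF$ be the anti-involution of $W$ that exchanges $y_j$ and $\partial_j$. It
exchanges $F$ and $\Box$, and so induces an anti-isomorphism
$\cF:\Scr(\Box^r)\to\cD(R)$. Therefore $\psi(u)=\cF(\pi(\check u))$ defines a
homomorphism $\psi:U(\g)\to\cD(R)$. By \eqref{gens}, $\psi(\g)$ is spanned by
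\begin{equation}\label{gensD}
x_j,\qquad L_{ij},\qquad E+d,\qquad P_j(d),\qquad\text{where }\
P_j(c)=\cF(K_j(c))=y_j\Box-2(E+c)\partial_j .
\end{equation}

\begin{thm}\label{iso}
The maps $\pi$ and $\psi$ induce isomorphisms
$U(\g)/J_r\cong\Scr(\Box^r)$ and $U(\g)/J_r\cong\cD(R)$. In particular, these
algebras are finitely generated and noetherian.
\end{thm}

\begin{proof}
Since $n\ge3$, both $F(\xi)$ and $F(\xi+\eta)$ are irreducible in $\C[\xi]$.
For $\eta\ne0$ they are not proportional, because only the second has a
linear term. So $f=F^r$ satisfies \eqref{coprime}, and Theorem~\ref{thmB},
applied to $\fs=\pi_d(\g)$, shows that $\pi$ is surjective. Then $\psi$ is
also surjective, and $\Ker\psi=J_r$ by Lemma~\ref{stable}.
\end{proof}

\begin{rem}
Up to normalisation, the operators \eqref{gensD} are those of \cite{LS}, and
$J_r$ is, as there, the annihilator of the $\g$-module $R$. Our constructions
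commute with $-\otimes_\R\C$. The ideal obtained for $\K=\R$, which is called
$K_r$ in \cite{LS}, is therefore the intersection of the complex ideal with
$U(\fso(p+1,q+1))$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The natural module}\label{sec-mod}

Here we prove Theorem~\ref{thmA}(3) and deduce that $J_r$ is primitive, which
completes the proof of Theorem~\ref{thmA}(1).

The algebra $\Scr(\Box^r)$ acts on $\cA=W/(\sum_jx_jW+W\Box^r)$ by right
multiplication. (Lemma~\ref{stable} converts this into a left action with the
same submodules.) The map $\cF$ carries $\cA$ to the left $\cD(R)$-module
$W/(\sum_jW\partial_j+F^rW)=R$. It is therefore enough to study $R$, whose
$\cD(R)$-submodules are its $\g$-submodules by Theorem~\ref{iso}.

Let $\fk$ be the span of the $L_{ij}$, and let $H_m\subset A$ be the space of
homogeneous polynomials of degree $m$ killed by $\Box$. We need the classical
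theorem on spherical harmonics: $A=\bigoplus_{k,m\ge0}F^kH_m$, and the $H_m$
are pairwise non-isomorphic simple $\fk$-modules. For $\K=\C$ see
\cite[\S5.2.3]{GW}; the real case follows by extending scalars. Thus
\begin{equation}\label{harm}
R=\bigoplus_{0\le k<r}\ \bigoplus_{m\ge0}F^kH_m ,
\end{equation}
and any subspace of $R$ that is stable under $E$ and $\fk$ is the sum of some
of these summands.

\begin{lem}\label{cofinite}
Let $N\not\subseteq FR$ be an ideal of $R$ that is stable under $E$ and
$\fk$. Then $N$ contains all homogeneous elements of sufficiently large
degree.
\end{lem}

\begin{proof}
By \eqref{harm}, $N$ contains some $H_m$. Now $H_m\otimes_\K\C$ contains the
$m$-th power of every isotropic linear form, and these forms span all linear
forms. So the graded algebra $A/H_mA$ is finite dimensional.
\end{proof}

\begin{thm}\label{module}
If $n$ is even and $r\ge\frac n2$, then $Z=H_{1-d}R$ is the only submodule of
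$R$ other than $0$ and $R$, and $\dim R/Z<\infty$. Otherwise $R$ is simple.
\end{thm}

\begin{proof}
Applying $\cF$ to \eqref{boxK} gives
$P_j(d)F^k=F^kP_j(d+2k)+4k(r-k)F^{k-1}y_j$. Hence, for $h\in H_m$,
\begin{equation}\label{lower}
P_j(d)(F^kh)=-2(m-1+d+2k)F^k\,\partial_j(h)+4k(r-k)F^{k-1}y_jh ,
\end{equation}
where the last term is absent if $k=0$.

Let $N\ne0,R$ be a submodule. Choose a summand $F^kH_m\subseteq N$ of
\eqref{harm} of least degree, and let $0\ne h\in H_m$. Since $P_j(d)$ lowers
degrees, \eqref{lower} is zero in $R$ for every $j$. If $0<k<r$, then
\eqref{lower} is not even divisible by $F^k$, because the prime $F$ divides
neither $y_j$ nor $h$. So $k=0$, and $m\ge1$ since $1\notin N$. Some
$\partial_j(h)$ is then a non-zero element of $H_{m-1}$, and \eqref{lower}
forces $m=1-d$. Thus $r+1-\frac n2$ is a positive integer and
$N\supseteq H_{1-d}R$. This proves the last assertion.

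Now suppose that $1-d$ is a positive integer. The space $H_{1-d}$ is stable
under $E$ and $\fk$, and is killed by the $P_j(d)$ by \eqref{lower}. By the
Poincar\'e--Birkhoff--Witt theorem, the submodule it generates is $Z$.
Clearly $Z\ne0,R$, and we have just seen that every non-zero submodule
contains $Z$. By Lemma~\ref{cofinite}, the $\g$-module $R/Z$ is finite
dimensional, and hence completely reducible. It is not a sum of proper
submodules, since these all lie in positive degrees. So $R/Z$ is simple.
\end{proof}

When $R$ is simple, we set $Z=R$.

\begin{cor}\label{primitive}
The simple $\cD(R)$-module $Z$ is faithful. Thus $J_r$ is primitive and
$\cD(R)$ is prime.
\end{cor}

\begin{proof}
By Lemma~\ref{cofinite}, $Z$ contains a power $c$ of $x_1$, and $c$ is not a
zero divisor in $R$. If $\theta\in\cD(R)$ kills $Z$, then $\theta c=0$. Hence
$c^i\theta=(\ad c)^i(\theta)=0$ for large $i$, and so $\theta=0$.
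\end{proof}

\begin{rem}
The modules $R$ and $Z$ are generated by $H_0$ and, if $Z\ne R$, by
$H_{1-d}$. These spaces are killed by the $P_j(d)$, and $-(E+d)$ acts on them
by $-d$ and $-1$. For $\K=\C$, in the conventions of \cite[\S4]{LS}, it
follows that $R$ and $Z$ are highest weight modules of weights
$-d\varepsilon_1$ and $-\varepsilon_1+(1-d)\varepsilon_2$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Goldie rank and maximal orders}\label{sec-ring}

It remains to prove the second sentence of Theorem~\ref{thmA}(2). We do this
by passing to the generic point of the cone.

Let $\cC=R\smallsetminus FR$ be the set of non-zero-divisors of $R$, and put
$Q=R_\cC$. We use two standard facts. First, differential operators localise:
$\cC$ is an Ore set of regular elements of $\cD(R)$, with
$\cD(R)_\cC=\cD(Q)$ and $\cD(R)=\{\theta\in\cD(Q):\theta(R)\subseteq R\}$;
see \cite[\S1]{Muh}. Secondly, if $\LL$ is a finitely generated field
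extension of $\K$, then $\cD(\LL)$ is a simple noetherian domain
\cite[Chapter~15]{MR}. Note also that $R$ is a free module over
$\K[x_1,\dots,x_{n-1}]$. As $n\ge3$, this implies that, inside $Q$,
\begin{equation}\label{hartogs}
x_1^{-e}R\cap x_2^{-e}R=R\qquad\text{for all }e\ge0 .
\end{equation}

\begin{prop}\label{goldie}
Let $\LL$ be the field of fractions of $A/(F)$. Then
$\cD(Q)\cong M_r(\cD(\LL))$. Consequently $\cD(R)$ has Goldie rank $r$.
\end{prop}

\begin{proof}
Since $F$ is nilpotent in $Q$, the binomial series defines an element
$z=x_n(1-\epsilon_nF/x_n^2)^{1/2}$ of $Q$. It satisfies
$F(x_1,\dots,x_{n-1},z)=0$ and $z\equiv x_n$ modulo $F$. So
$\K(x_1,\dots,x_{n-1})[z]$ is a subfield of $Q$ that maps isomorphically onto
$Q/FQ=\LL$, and we may write $Q=\bigoplus_{k<r}\LL F^k$.

A $\K$-linear endomorphism $\theta$ of $Q$ is now an $r\times r$ matrix of
endomorphisms of $\LL$, on which $\ad a$ acts entry by entry for $a\in\LL$.
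The ring $Q$ is generated by $\LL$ and $F$, while $\ad F$ commutes with each
$\ad a$ and satisfies $(\ad F)^{2r}=0$. Hence $\theta$ is a differential
operator if and only if its entries are. This proves the first assertion. The
common ring of fractions of $\cD(R)$ and $\cD(Q)$ is therefore the ring of
$r\times r$ matrices over the division ring of fractions of $\cD(\LL)$.
\end{proof}

\begin{prop}\label{maxorder}
The ring $\cD(R)$ is a maximal order.
\end{prop}

\begin{proof}
By \cite[5.1.4]{MR}, a prime noetherian ring is a maximal order if it
contains every element $\theta$ of its ring of fractions for which
$I\theta\subseteq I$ or $\theta I\subseteq I$ for some non-zero ideal $I$. By
Lemma~\ref{stable} and Theorem~\ref{iso}, $\cD(R)$ has an anti-automorphism,
so we need only treat the case $I\theta\subseteq I$.

The ring $\cD(Q)$ is noetherian, so $I\cD(Q)$ is a two-sided ideal of it
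\cite[2.1.16(vi)]{MR}. As $\cD(Q)$ is also simple, $I$ meets $\cC$. The ideal
$I\cap R$ of $R$ is stable under $E$ and $\fk$, since $Y(a)=[Y,a]$ for a
derivation $Y$. By Lemma~\ref{cofinite}, it contains $x_1^e$ and $x_2^e$ for
some $e$. Thus $x_1^e\theta$ and $x_2^e\theta$ lie in $\cD(R)$. It follows
that $\theta\in\cD(Q)$ and, by \eqref{hartogs}, that $\theta(R)\subseteq R$.
Hence $\theta\in\cD(R)$.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\begin{rem}
The version of the theorem given in \cite[Theorem~7.6]{LS} also asserts that,
for $N=R$ and $N=Z$, the ring $\cD(R)$ equals the ring $\cL(N,N)$ of linear
endomorphisms of $N$ on which $\ad\g$ acts locally finitely. For completeness
we recall the argument of \cite[\S5]{LS}. By Theorem~\ref{iso} and
Corollary~\ref{primitive}, $\cD(R)$ is a submodule of the completely
reducible $\g$-module $\cL(N,N)$. The $\ad x_j$ commute and act nilpotently
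on finite dimensional $\g$-modules, so a non-zero complement would contain a
non-zero $R$-linear map $\theta$. Choose $e$ with $x_1^e,x_2^e\in N$. Then
$\theta$ is multiplication by $\theta(x_1^e)/x_1^e=\theta(x_2^e)/x_2^e$,
which lies in $R\subseteq\cD(R)$ by \eqref{hartogs}. So the complement is
zero.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{HNR}

\bibitem[Ea]{Ea} M.~Eastwood, \emph{Higher symmetries of the Laplacian},
Ann. of Math. (2) \textbf{161} (2005), 1645--1665.

\bibitem[EL]{EL} M.~Eastwood and T.~Leistner, \emph{Higher symmetries of the
square of the Laplacian}, in: Symmetries and overdetermined systems of
partial differential equations, IMA Vol. Math. Appl. \textbf{144}, Springer,
2008, 319--338.

\bibitem[GW]{GW} R.~Goodman and N.~R.~Wallach, \emph{Representations and
Invariants of the Classical Groups}, Cambridge University Press, 1998.

\bibitem[GS]{GS} A.~R.~Gover and J.~\v{S}ilhan, \emph{Higher symmetries of
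the conformal powers of the Laplacian on conformally flat manifolds},
J. Math. Phys. \textbf{53} (2012), 032301; arXiv:0911.5265.

\bibitem[HNR]{HNR} M.~H\"ark\"onen, L.~Nicklasson and B.~Rai\c{t}\u{a},
\emph{Syzygies, constant rank, and beyond}, arXiv:2112.12663.

\bibitem[Hs]{Hs} C.-H.~Hsu, \emph{Weyl algebras on Braverman--Kazhdan
spaces}, arXiv:2606.01206.

\bibitem[Jo]{Jo} A.~Joseph, \emph{A surjectivity theorem for rigid highest
weight modules}, Invent. Math. \textbf{92} (1988), 567--596.

\bibitem[JS]{JS} A.~Joseph and J.~T.~Stafford, \emph{Modules of
$\mathfrak{k}$-finite vectors over semi-simple Lie algebras}, Proc. London
Math. Soc. (3) \textbf{49} (1984), 361--384.

\bibitem[LSS]{LSS} T.~Levasseur, S.~P.~Smith and J.~T.~Stafford, \emph{The
minimal nilpotent orbit, the Joseph ideal, and differential operators},
J. Algebra \textbf{116} (1988), 480--501.

\bibitem[LS]{LS} T.~Levasseur and J.~T.~Stafford, \emph{Higher symmetries of
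powers of the Laplacian and rings of differential operators}, Compos. Math.
\textbf{153} (2017), 678--716. Numbering follows arXiv:1508.01664.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative
Noetherian Rings}, Wiley, 1987.

\bibitem[Mi]{Mi} J.-P.~Michel, \emph{Higher symmetries of the Laplacian via
quantization}, Ann. Inst. Fourier \textbf{64} (2014), 1581--1609;
arXiv:1107.5840.

\bibitem[Muh]{Muh} J.~L.~Muhasky, \emph{The differential operator ring of an
affine curve}, Trans. Amer. Math. Soc. \textbf{307} (1988), 705--723.

\bibitem[Mus]{Mus} I.~M.~Musson, \emph{Rings of differential operators and
zero divisors}, J. Algebra \textbf{125} (1989), 489--501.

\bibitem[SS]{SS} A.~V.~Shapovalov and I.~V.~Shirokov, \emph{Symmetry algebras
of linear differential equations}, Theoret. and Math. Phys. \textbf{92}
(1992), 697--703.

\bibitem[Sl]{Sl} A.~Slipper, \emph{Geometrization of the Schr\"odinger model
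for the minimal representation of an even orthogonal group: the de Rham
setting}, arXiv:2604.11023.

\bibitem[Sm]{Sm} K.~T.~Smith, \emph{Formulas to represent functions by their
derivatives}, Math. Ann. \textbf{188} (1970), 53--77.

\end{thebibliography}

\end{document}
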